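\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CR}{\mathsf{CR}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Overlapping Reserves by a Single Exchange]{Overlapping Reserves by a Single Exchange: A Short Proof for Classify-and-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the existence and characterization theorems of Do\u{g}an, Imamura, and Yenmez (2026) for school choice with overlapping reserves and reserve-specific priorities. One exchange along an alternating path, applied to the reserved seats alone, yields substitutability, joint priority-respect, and the identification of the admitted students. The proof needs no assignment valuations, no matroid theory, and no comparison of optima across utilization levels. Both theorems are obtained in full generality, and no outside theorem is invoked.
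\end{abstract}

\maketitle

\section{Introduction}

A school that sets seats aside for several groups must decide which reserve to charge for a student who belongs to more than one. When the reserves rank students differently, as the academic and socioeconomic reserves do in Chile, this decision affects both how many reserved seats are filled and who is admitted.

\citet{DIY26}, henceforth DIY, address the problem with \emph{classify-and-rank} choice rules. They prove that deferred acceptance (DA) with these rules is strategy-proof, uses reserves maximally, and respects priorities in a strong, joint sense (Theorem~\ref{thm:existence}). They also prove that an axiom called \emph{class precedence} singles out its school matching among mechanisms with their basic properties (Theorem~\ref{thm:characterization}).

Their proofs draw on several separate tools. For substitutability, they encode the whole rule as an assignment valuation with weights on four scales and apply a theorem of \citet{HM05}. For joint priority-respect, they distinguish two cases and treat the harder one by applying the greedy theorem \citep{Gale68} to the dual of a transversal matroid. For the characterization, they reformulate the utilization axiom by matroid augmentation, show that the optimal selections of successive sizes are nested, split into cases according to utilization, and apply the lifting theorem of \citet{DIY25}.

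We show that one exchange suffices. Suppose an assignment of reserved seats includes an applicant whom classify-and-rank gives no reserved seat. Following the alternating path from that applicant produces a better assignment of the same size that omits her (Lemma~\ref{lem:exchange}). Applied to the choice from a larger pool, this gives substitutability. The same path gives joint priority-respect, with both cases handled at once. Applied to a matching that respects class precedence, it shows that each of its reserve holders is also a reserve holder under classify-and-rank, \emph{however few reserved seats the matching uses}. This inclusion replaces the reformulation, the nesting lemma, and the split by utilization.

What remains is a standard argument about DA, which we include in full. We do not revisit DIY's results on two reserve categories or their application to Chile.

\textbf{Related Literature.} The model, the axioms, the rule, and both theorems are due to DIY, whose proofs are the only earlier ones we know. We keep their description of the reserve stage as a lexicographic optimum and their use of binary weights. With one common priority, the rule selects as in \citet{SY22}. DIY trace the case of singleton classes, and the idea behind class precedence, to Sun (2025), and they credit Cavallo and Do\u{g}an with substitutability for related rules.\footnote{We rely on DIY's account of these two works and refer to DIY for the references.}

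The exchange technique is classical. Alternating paths go back at least to \citet{Berge57}, and exchanging along them is the familiar reason that optimal assignments exhibit substitutability and satisfy the exchange axiom of valuated matroids \citep{Shapley62,Murota03}. Our contribution is to derive from this one step what DIY obtain from the separate tools above.

Appendix~\ref{app:da} contains nothing new. Student-optimality follows \citet{GS62}; the invariance of the set of matched students and strategy-proofness follow \citet{HM05}; and uniqueness follows \citet{AB94}, extended to general choice rules by \citet{HK17}. The formulation by demand sets is that of \citet{DIY25,DIY26}.

\section{Model}

\subsection{Setup}
The students $\cI$, the schools $\cS$, and the reserve categories $\cT$ form finite sets. Student $i$ ranks the schools and the outside option $\varnothing$ by a strict order $P_i$, with weak version $R_i$; the schools above $\varnothing$ are \textbf{acceptable}. A \textbf{problem} is a profile $R$ of such rankings, and all other data are fixed. We write $J+i$ for $J\cup\{i\}$ and $J-i$ for $J\setminus\{i\}$.

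School $s$ has $q_s$ seats and reserves $r_s^t\ge0$ of them for category $t$, with $\sum_t r_s^t\le q_s$. Student $i$ is eligible at $s$ for the categories in $\tau_s(i)\subseteq\cT$, and she is \textbf{reserve-eligible} at $s$ if one of these has $r_s^t>0$. The \textbf{seat types} are the categories and the open type $o$, for which everyone is eligible. At school $s$, each seat type $t$ is governed by an admission criterion, and the criterion determines a strict priority $\succ_s^t$ over $\cI$.

Each school has a \textbf{specification}. It consists of a partition of $\cT$ into \textbf{classes} $B_s^1,\dots,B_s^{K_s}$ and a strict \textbf{reserve order} on $\cT$ that lists $B_s^1$ first, $B_s^2$ next, and so on. The categories of a class $B$ have the same criterion, whose priority we denote by $\succ_s^B$.

\subsection{Matchings and Mechanisms}
A \textbf{reserve assignment} at $s$ is a set $X$ of pairs $(t,i)$ with $t\in\tau_s(i)$, in which no student occurs twice and no category $t$ occurs more than $r_s^t$ times. Let $A(X)$ be its set of students; $X$ is \textbf{from} $I$ if $A(X)\subseteq I$. For a set $G$ of seat types, $n_s^G(I)$ is the largest size of a reserve assignment from $I$ that uses only categories in $G$. Put $n_s(I)\coloneqq n_s^{\cT}(I)$.

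A \textbf{matching for $s$} is a pair $(J,Y)$, where $J$ is a set of at most $q_s$ students and $Y$ is a reserve assignment from $J$. The members of $J\setminus A(Y)$ hold open seats. A \textbf{matching} $M$ consists of a \textbf{school matching} $\mu:\cI\to\cS\cup\{\varnothing\}$ and a matching $(\mu^{-1}(s),Y_s)$ for each school $s$. We write $A_s^G(M)$ for the students at $s$ whose seat type lies in $G$, and $A_s^k(M)$ when $G=B_s^k$; the same notation applies to a matching for $s$.

Student $i$ \textbf{desires} $s$ if $s\mathrel{P_i}\mu(i)$. The \textbf{demand set}
\[
D_s(\mu)\coloneqq\{i\in\cI: s\mathrel{R_i}\mu(i)\}
\]
consists of the students who attend or desire $s$. A \textbf{mechanism} $\varphi$ selects a matching at every problem $R$, and $\varphi_i(R)\in\cS\cup\{\varnothing\}$ is the assignment of $i$.

\section{Desiderata}

The following axioms are DIY's. A mechanism has a property of matchings if its outcome has that property at every problem.

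\subsection{Basic Axioms}

\begin{definition}
A matching is
\begin{itemize}[leftmargin=2em]
\item \textbf{individually rational} if $\mu(i)\mathrel{R_i}\varnothing$ for all $i$;
\item \textbf{non-wasteful} if every school that some student desires is full;
\item \textbf{priority-respecting} if $j\succ_s^t i$ whenever $j$ holds a seat of type $t$ at $s$, and $i$ desires $s$ and is eligible there for $t$.
\end{itemize}
\end{definition}

\begin{definition}
A matching satisfies \textbf{maximum reserve utilization} if $|Y'|\le|Y_s|$ whenever a reserve-eligible student $i$ desires $s$ and $(J',Y')$ is a matching for $s$ with $i\in J'\subseteq\mu^{-1}(s)+i$.
\end{definition}

\begin{definition}
A mechanism $\varphi$ is \textbf{strategy-proof} if $\varphi_i(R)\mathrel{R_i}\varphi_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'$.
\end{definition}

\subsection{Joint Priority-Respect}
For a class $B$ at school $s$, let $G=B+o$ if open seats have the same criterion as $B$, and let $G=B$ if they do not.

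\begin{definition}\label{def:joint}
A priority-respecting matching $M$ satisfies \textbf{joint priority-respect} if, for every school $s$ and class $B$,
\[
n_s^G\bigl(A_s^G(M)-j+i\bigr)<n_s^G\bigl(A_s^G(M)\bigr)
\]
whenever $i$ desires $s$, $j\in A_s^G(M)$, and $i\succ_s^B j$.
\end{definition}

\section{Achieving and Characterizing the Desiderata}

\subsection{The Choice Rule}
For a reserve assignment $X$ at $s$, let
\[
\pi(X)\coloneqq\{(k,i):(t,i)\in X\text{ for some }t\in B_s^k\}
\]
record the class through which each of its students enters. The \textbf{classify-and-rank} choice $\CR_s(I)$ from a pool $I$ is the matching for $s$ built as follows.

\smallskip
\noindent\textbf{Stage 1.} Scan the pairs $(k,i)$ with $i\in I$, by class index and then by class priority. Keep a pair if some reserve assignment $X$ from $I$ of size $n_s(I)$ has this pair and all previously kept pairs in $\pi(X)$. Call the result $Z_s(I)$.

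\smallskip
\noindent\textbf{Stage 2.} Scan the pairs $(t,i)$ with $i\in I$, by reserve order and then by priority. Keep a pair if some reserve assignment $X$ with $\pi(X)=Z_s(I)$ contains it and all pairs previously kept in this stage. Call the result $X_s(I)$.

\smallskip
\noindent\textbf{Stage 3.} Admit $A(X_s(I))$ through $X_s(I)$. Give open seats to the $q_s-|X_s(I)|$ other members of $I$ who rank highest under $\succ_s^o$, or to all of them if there are fewer.

\subsection{Deferred Acceptance}
In \textbf{DA}, students move one at a time. A student whom no school holds applies to the best acceptable school she has not yet tried. That school $s$ evaluates $\CR_s$ on the newcomer and the students it holds, keeps the chosen matching, and rejects anyone left out. The matchings held when no further application is possible form the outcome.

\begin{theorem}[DIY, Theorem 1]\label{thm:existence}
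Whatever the schools' specifications, DA is individually rational, non-wasteful, and strategy-proof, and it satisfies maximum reserve utilization and joint priority-respect, hence also priority-respect.
\end{theorem}

The proof is in Appendix~\ref{app:existence}. By the exchange, a student who has no reserved seat does not gain one when the pool grows. Competition for open seats therefore only increases, and rejections are final. Each school ends with an optimal choice from its demand set, and a violation of any axiom on matchings would contradict this.

\subsection{Characterization}

\begin{definition}\label{def:precedence}
A matching $M$ \textbf{respects class precedence} at $s$ unless there are a matching $M'=(J',Y')$ for $s$ with $J'\subseteq D_s(\mu)$, an index $k$, and a student $i\notin A_s^k(M)$ for which
\begin{enumerate}[label=(\roman*)]
\item $|Y'|\ge|Y_s|$;
\item $A_s^\ell(M')=A_s^\ell(M)$ for all $\ell<k$;
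\item $A_s^k(M')$ contains the members of $A_s^k(M)$ who outrank $i$ under $\succ_s^{B_s^k}$;
\item $A_s^k(M')$ contains $i$; and
\item $J'\ne\mu^{-1}(s)$.
\end{enumerate}
\end{definition}

\begin{theorem}[DIY, Theorem 2]\label{thm:characterization}
Given the schools' specifications, DA respects class precedence at every school, in addition to having the properties in Theorem~\ref{thm:existence}. Conversely, suppose a mechanism is individually rational, non-wasteful, priority-respecting, and strategy-proof, satisfies maximum reserve utilization, and respects class precedence at every school. Then its school matching equals that of DA at every problem.
\end{theorem}

The obstacle in the converse is that the axioms do not force a school to fill as many reserved seats as it could.

\begin{example}
One school has two seats, one reserved for $t_1$ and one for $t_2$, with classes $\{t_1\}$ and $\{t_2\}$ in that order. Both students $a$ and $b$ find it acceptable. Student $a$ is eligible for both categories, $b$ only for $t_1$, and $a\succ^{t_1}b$. Admitting $a$ through $t_1$ and $b$ through an open seat satisfies every axiom on matchings, although both reserved seats could be filled.
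\end{example}

The proof in Appendix~\ref{app:characterization} never needs to know how many reserved seats are filled. The exchange preserves size, so it applies at every level of utilization. It also removes a student, so condition~(v) holds automatically.

\begin{remark}
The proofs use Stage~2 only through the identity $\pi(X_s(I))=Z_s(I)$, so both theorems hold for any way of routing students within their classes. The converse in Theorem~\ref{thm:characterization} uses priority-respect only for open seats.
\end{remark}

\section{Conclusion}

The properties of classify-and-rank rest on one fact: a reserve holder whom the rule would not select through a reserve can be exchanged for one whom it would, with a lexicographic gain and no loss of utilization. Once the open seats are treated separately, this fact explains both why DA meets the desiderata and why class precedence leaves no other school matching.

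\appendix

\section{Proof of Theorem~\ref{thm:existence}}\label{app:existence}

We prove the exchange lemma at one school, pass to DA, and then check the axioms. The school index is dropped whenever a single school is under discussion.

\subsection{The Exchange Lemma}

Number all pairs $(k,i)$ with $i\in\cI$ in the scanning order of Stage~1, and give the $p$th pair weight $2^{-p}$. Let $w(X)$ be the total weight of $\pi(X)$. Each weight exceeds the sum of all later ones, so $w(X)$ determines $\pi(X)$, and
\begin{equation}\label{eq:lex}
w(X')>w(X)\iff\text{the first pair in }\pi(X)\mathbin\triangle\pi(X')\text{ lies in }\pi(X').
\end{equation}
Say that $X'$ \textbf{improves on} $X$ if $|X'|\ge|X|$ and $w(X')>w(X)$. A reserve assignment from $I$ is \textbf{optimal in $I$} if it has size $n(I)$ and the greatest weight among those of that size. No assignment from $I$ improves on an optimal one. All optimal assignments have the same weight, hence the same set of students, which we denote by $S(I)$.

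\begin{lemma}\label{lem:optimal}
$X(I)$ is optimal in $I$.
\end{lemma}

\begin{proof}
Let $X$ be optimal in $I$, and suppose Stage~1 has agreed with $\pi(X)$ on all pairs before $f$. If $f\in\pi(X)$, then $X$ shows that $f$ is kept. If $f\notin\pi(X)$, an assignment showing that $f$ is kept would improve on $X$, by~\eqref{eq:lex}. Thus $Z(I)=\pi(X)$. The pairs kept in Stage~2 always lie in some $X'$ with $\pi(X')=Z(I)$. At the end, every pair of such an $X'$ has passed its test, so $X(I)=X'$. It has the size and weight of $X$.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $X$ be a reserve assignment from $I$ of size $n(I)$, let $Y$ be any reserve assignment, and let $y\in I$ belong to $A(Y)\setminus A(X)$. There are a student $z\in A(X)\setminus A(Y)$ and a reserve assignment $Y'\subseteq X\cup Y$ with
\[
A(Y')=A(Y)-y+z.
\]
If $X$ is optimal in $I$, then $Y'$ improves on $Y$.
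\end{lemma}

\begin{proof}
Label the $r^t$ seats of each category $t$, and view each of $X$ and $Y$ as a set of disjoint edges between students and seats. The component of $y$ in their symmetric difference is a path starting at $y$. It goes from students to seats along $Y$-edges and from seats to students along $X$-edges, so all its students lie in $I$. Interchanging the $X$-edges and $Y$-edges of the path turns $X$ into a reserve assignment $X'$ from $I$ and $Y$ into a reserve assignment $Y'\subseteq X\cup Y$, with
\[
w(X')+w(Y')=w(X)+w(Y).
\]
If the path ended at a seat, we would have $|X'|>n(I)$. So it ends at a student $z\in A(X)\setminus A(Y)$, and $A(Y')=A(Y)-y+z$. Finally, $X'$ has size $n(I)$ and includes $y$. If $X$ is optimal, then $y\notin S(I)$, so $X'$ is not optimal. Hence $w(X')<w(X)$ and $w(Y')>w(Y)$.
\end{proof}

Call a matching for the school \textbf{optimal in $I$} if its reserve assignment is optimal in $I$ and its open seats are filled from $I$ as in Stage~3. By Lemma~\ref{lem:optimal}, $\CR(I)$ is such a matching. They all admit the same set $C(I)$, and $|C(I)|=\min\{q,|I|\}$.

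\begin{lemma}\label{lem:choice}
Let $I\subseteq J$.
\begin{enumerate}[label=(\alph*)]
\item $I\setminus C(I)\subseteq J\setminus C(J)$.
\item If $C(J)\subseteq I$, then $\CR(I)$ is optimal in $J$; in particular, $C(I)=C(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If some $y\in I\setminus S(I)$ belonged to $S(J)$, Lemma~\ref{lem:exchange} with $X=X(I)$ and $Y=X(J)$ would give an assignment from $J$ that improves on $X(J)$. Hence $I\setminus S(I)\subseteq J\setminus S(J)$: everyone who competes for an open seat in $I$ also competes in $J$. There are only $q-n(J)\le q-n(I)$ open seats in $J$, so whoever loses in $I$ loses in $J$.

(b) The assignment $X(J)$ is from $I$, and every assignment from $I$ is from $J$. So $X(I)$ is optimal in $J$. The students who win the open seats in $J$ lie in $I$, so they win them in $I$ as well.
\end{proof}

\subsection{From Choices to Deferred Acceptance}\label{app:da}

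Call a school matching $\nu$ \textbf{stable} at $R$ if it is individually rational and $\nu^{-1}(s)=C_s(D_s(\nu))$ for every $s$.

\begin{lemma}\label{lem:da}
Let $\mu$ be the school matching of DA at $R$.
\begin{enumerate}[label=(\alph*)]
\item Each school $s$ ends with a matching that is optimal in $D_s(\mu)$, and $\mu$ is stable.
\item If $\nu$ is stable at $R$, then $\mu(i)\mathrel{R_i}\nu(i)$ for all $i$, and $\mu$ and $\nu$ match the same students.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction that $s$ holds a matching optimal in the set $I$ of its applicants so far. When $i$ applies next, Lemma~\ref{lem:choice}(a) gives $C_s(I+i)\subseteq C_s(I)+i$. By Lemma~\ref{lem:choice}(b), the new choice $\CR_s(C_s(I)+i)$ is optimal in $I+i$. Students apply to acceptable schools in order of preference, so $\mu$ is individually rational and the final applicant set is $D_s(\mu)$.

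(b) Suppose some student $i$ is rejected by $s=\nu(i)$, and take the first such rejection. Nobody has yet applied below her $\nu$-assignment, so the set $I$ of applicants to $s$ lies in $D_s(\nu)$. Since $i\in I\setminus C_s(I)$, Lemma~\ref{lem:choice}(a) gives $i\notin C_s(D_s(\nu))=\nu^{-1}(s)$, a contradiction. Thus $\mu(i)\mathrel{R_i}\nu(i)$ for all $i$, and everyone matched by $\nu$ is matched by $\mu$. Moreover, $D_s(\mu)\subseteq D_s(\nu)$, so $|\mu^{-1}(s)|\le|\nu^{-1}(s)|$ for all $s$. The two sets of matched students therefore coincide.
\end{proof}

\begin{lemma}\label{lem:sp}
DA is strategy-proof. Any strategy-proof mechanism $\varphi$ whose school matching is always stable has the school matching of DA.
\end{lemma}

\begin{proof}
Fix $i$ and $R_{-i}$. A stable $\nu$ remains stable when $i$ changes her report, provided that $\nu$ stays individually rational and no school rises above $\nu(i)$. Indeed, each demand set at most loses a rejected student, and Lemma~\ref{lem:choice}(b) applies.

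Let $R_i^s$ be a report with $s$ as the only acceptable school. Call $s$ \emph{attainable} if some stable matching at $(R_i^s,R_{-i})$ assigns $i$ to $s$; by Lemma~\ref{lem:da}(b), all of them then do. Whatever $i$ reports, any school $s$ she receives in a stable matching is attainable, since that matching remains stable under $R_i^s$.

Let $\mu$ be the school matching of DA at $R$. For strategy-proofness, it suffices to show that $\mu(i)\mathrel{R_i}s$ for every attainable $s$ that is acceptable under $R_i$. Modify $R_i$ by moving $\varnothing$ to just below $s$, and let $\nu$ be stable at the modified problem. If $\nu(i)=\varnothing$, then $\nu$ remains stable under $R_i^s$, contradicting attainability. So $\nu(i)\mathrel{R_i}s$, and $\nu$ is stable at $R$. Lemma~\ref{lem:da}(b) gives $\mu(i)\mathrel{R_i}\nu(i)\mathrel{R_i}s$.

Now consider $\varphi$. If $\mu(i)$ is a school $s$, then $s$ is attainable, so $\varphi_i(R_i^s,R_{-i})=s$ and strategy-proofness gives $\varphi_i(R)\mathrel{R_i}\mu(i)$. If $\mu(i)=\varnothing$, the same relation holds by individual rationality. Lemma~\ref{lem:da}(b) gives the reverse relation, so $\varphi_i(R)=\mu(i)$.
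\end{proof}

\subsection{Verifying the Axioms}

Lemmas~\ref{lem:da} and~\ref{lem:sp} give individual rationality and strategy-proofness. Fix the outcome $M$ of DA and a school $s$, and put $I\coloneqq D_s(\mu)$ and $Y\coloneqq Y_s$. The matching for $s$ is optimal in $I$, and the students who desire $s$ are those in $I\setminus C(I)$.

Non-wastefulness follows from $|C(I)|=\min\{q,|I|\}$, and maximum reserve utilization from $|Y|=n(I)$. Priority-respect holds for open seats by Stage~3. It holds for reserved seats because replacing a holder by a higher-priority eligible student from $I\setminus C(I)$ would improve on $Y$.

Suppose joint priority-respect fails for a class $B=B^k$ and students $i$ and $j$ as in Definition~\ref{def:joint}. Put $H\coloneqq A^k(M)$ and $F\coloneqq A^G(M)-j+i$, so that $n^G(F)\ge|H|$. Any member of $A^G(M)\setminus H$ holds an open seat governed by $\succ^B$, and so outranks $i$ by priority-respect. Since $i\succ^B j$, it follows that $j\in H$ and that every member of $F\setminus H$ outranks $j$.

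Replace the part of $Y$ that uses $B$ by an assignment of $|H|$ members of $F$ to categories of $B$. No member of $F$ is assigned by $Y$ outside $B$, so the result $X$ is a reserve assignment from $I$. It has size $n(I)$ and omits $j$. Apply Lemma~\ref{lem:exchange} with $y=j$ to obtain $z\in A(X)\setminus A(Y)\subseteq F\setminus H$ and $Y'\subseteq X\cup Y$. Since $X$ and $Y$ place each student they share in the same class,
\[
\pi(Y')=\pi(Y)-(k,j)+(k,z).
\]
As $z\succ^B j$, the assignment $Y'$ improves on $Y$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:characterization}}\label{app:characterization}

In Definition~\ref{def:precedence}, conditions (i)--(iv) hold for some $k$ and $i\notin A_s^k(M)$ exactly when $Y'$ improves on $Y_s$. To see this, note that (ii)--(iv) place in $\pi(Y')$ both $(k,i)$ and all earlier pairs of $\pi(Y_s)$, so $w(Y')>w(Y_s)$ by~\eqref{eq:lex}. Conversely, if $w(Y')>w(Y_s)$, the first pair $(k,i)$ on which $\pi(Y')$ and $\pi(Y_s)$ differ satisfies (ii)--(iv). Under DA, $Y_s$ is optimal in $D_s(\mu)$, so DA respects class precedence.

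For the converse, let $M$ be an outcome of a mechanism with the stated properties. Fix $s$, and put $I\coloneqq D_s(\mu)$, $J\coloneqq\mu^{-1}(s)$, and $Y\coloneqq Y_s$. We show that $J=C(I)$.

\smallskip
\noindent\emph{Step 1: $A(Y)\subseteq S(I)$.}
If $y\in A(Y)\setminus S(I)$, Lemma~\ref{lem:exchange} with $X=X(I)$ gives an assignment $Y'$ from $I$ that improves on $Y$ and omits $y$. Then $(A(Y'),Y')$ is a matching for $s$ satisfying (i)--(iv). It satisfies (v) because $y\in J$. This contradicts class precedence.

\smallskip
\noindent\emph{Step 2: $S(I)\subseteq J$.}
A student $x\in S(I)\setminus J$ would be reserve-eligible and desire $s$. By Step~1, $X(I)$ assigns every student in $A(Y)+x$. Its restriction to these students fills $|Y|+1$ reserved seats from $J+x$, contradicting maximum reserve utilization.

\smallskip
\noindent\emph{Step 3: $J=C(I)$.}
Non-wastefulness gives $|J|=\min\{q,|I|\}=|C(I)|$. If the two sets differ, take $x\in C(I)\setminus J$ and $y\in J\setminus C(I)$. Neither lies in $S(I)$, by Step~2 and because $S(I)\subseteq C(I)$. So Stage~3 chose $x$ over $y$, and $x\succ^o y$. But $x$ desires $s$, and $y$ holds an open seat under $M$ by Step~1. This contradicts priority-respect.

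\smallskip
The school matching of the mechanism is therefore stable at every problem. By Lemma~\ref{lem:sp}, it is that of DA.\qed

\end{document}
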